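# Online Multi-Resource Scheduling with Square-Root-Logarithmic Speed

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the online minimization of total weighted flow time when $n$ jobs share $D$ resources, known as polytope scheduling with $D$ packing constraints. Im, Kulkarni, and Munagala (2018) gave an $O(\log n)$-competitive algorithm with speed $O(\log n)$. We show that the speed needed for a logarithmic ratio is $\Theta(\sqrt{\log D})$, regardless of the number of jobs. We give a deterministic non-clairvoyant algorithm that is $O(\log D)$-competitive with speed $O(\sqrt{\log D})$, and one that is $3$-competitive with a further factor $(\log\log D)^{3/2}$ of speed. With speed $\frac1{30}\sqrt{\log D}$, every online algorithm has ratio at least $2^{\sqrt D}$, even if it is randomized and clairvoyant. Our algorithms adapt the anticipated utilities that Huang, Li, Shu, and Wei (2022) used to maximize Nash welfare without predictions.

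## 1 Introduction

Picture a repair shop with a few dozen machines. Orders come in throughout the day, and each one occupies its own mix of machines while it is being worked on. Nobody can tell how long a repair takes until it is done. How should the shop divide its machines so that customers wait as little as possible?

One fair answer is to work on all open orders at once, at the rates that maximize their Nash welfare. But the best time to do an order depends on the orders that have yet to arrive.

**Example 1.** Ten orders arrive on Monday morning. Each takes a day and needs the shop's only workbench, together with a machine of its own. From Tuesday on, a stream of quick orders will keep one of these ten machines fully occupied.

A planner who knows which machine it will be does that machine's order on Monday, and the other nine alongside the stream. The shop does not know. Even if it works five times as fast as the planner, it picks the wrong orders half of the time. The order left behind then competes with the stream. The same mishap can occur on the scales of days, hours and minutes at once, and the effects add up.

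Im, Kulkarni, and Munagala [12] formalized this setting as *polytope scheduling*. Jobs arrive over time, their processing rates must obey $D$ packing constraints, and the goal is to minimize the total weighted flow time. As is customary [15], the online algorithm runs faster than the offline optimum. For $n$ jobs, they gave an $O(\log n)$-competitive algorithm with speed $O(\log n)$ that does not need to know job sizes. They showed that deterministic algorithms of this kind need speed $\Omega(\sqrt{\log n})$, and asked for lower bounds for algorithms that do know the sizes.

These bounds are in terms of the number of jobs, which keeps growing as long as the shop stays open. The number of resources does not. How much speed do $D$ resources require?

### 1.1 Our Contribution

We show that the answer is $\Theta(\sqrt{\log D})$. A constant factor in speed separates a logarithmic competitive ratio from an exponential one, and neither randomization nor knowledge of job sizes moves this threshold. For polynomially many constraints, our first algorithm matches the ratio of [12] with speed $O(\sqrt{\log n})$ instead of $O(\log n)$. Table 1 lists the results.

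**Table 1.** The algorithms are deterministic and non-clairvoyant. The lower bound holds for randomized clairvoyant algorithms, unit weights and $0/1$ demands.

| | Speed | Competitive ratio |
|---|---|---|
| Im, Kulkarni, and Munagala [12] | $O(\log n)$ | $O(\log n)$ |
| Theorem 2 | $O(\sqrt{\log D})$ | $O(\log D)$ |
| Theorem 8 | $O(\sqrt{\log D}\,(\log\log D)^{3/2})$ | $3$ |
| Theorem 12 (lower bound) | at most $\frac1{30}\sqrt{\log D}$ | at least $2^{\sqrt D}$ |

Our starting point is the Half-and-Half algorithm of Huang, Li, Shu, and Wei [11] for online Nash welfare, which builds on Set-Aside Greedy [4]. One half of each item gives the agents a guarantee, and the other half is allocated greedily in anticipation of that guarantee. In place of a prediction, an agent's anticipated utility combines what it has received with an even share of the aggregate value seen so far. This floor confines the utilities to a bounded range, and a logarithmic potential telescopes to the logarithm of that range.

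We apply this idea to resources. The *anticipated price* of a resource combines what earlier jobs have paid for it with an even share of their aggregate weight. One half of our algorithm promises each job the rate that its weight can buy at these prices. The telescoping argument shows that delivering a $\kappa$ fraction of the promises takes speed $O(\kappa\log D)$.

The other half greedily processes the work that is most expensive at the anticipated prices. With speed $s$, it leaves roughly a $1/s$ fraction of the total value to the first half. So $\kappa\approx1/s$ suffices, and balancing $s$ against $(\log D)/s$ gives the square root. The main difficulty is to price a job on arrival, when we know neither its lifetime nor which of its competitors will stay.

### 1.2 Other Related Works

Constant speed suffices for several classes of polytopes with monotonicity or substitutes properties; see Im, Kulkarni, and Munagala [13] and Chen, Im, and Petety [7]. General packing constraints lack these properties. For weighted completion time, maximizing the Nash welfare of the rates is constant-competitive without extra speed [12, 14]. Blue, Im, and Lindermayr [5] analyze the completion time of Dominant Resource Fairness [9].

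Two very recent preprints also concern non-clairvoyant polytope scheduling. Jäger, Lindermayr, and Zondervan [10] study Proportional Fairness on unrelated machines and beyond. The preprint [17] asks how much speed a constant ratio requires on arbitrary polytopes, and how much of it is due to non-clairvoyance. We have seen only excerpts of these two papers and cannot exclude overlap, in particular with the endpoint $\kappa=1$ of Theorem 2 or with the qualitative fact that clairvoyant algorithms need more than constant speed. We know of no earlier algorithm for general packing constraints with speed $o(\log D)$ and a polylogarithmic ratio.

Some of our ingredients are standard. Multiplicative price updates come from online routing and packing [3, 6]. Withholding service from the oldest jobs is due to Edmonds and Pruhs [8]. Lemma 5 is a dual-fitting argument in the spirit of [2]. The lower bound uses a small, almost $k$-wise independent sample space [1, 16].

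## 2 Preliminaries

Throughout, $\log$ has base $2$ and $D\ge4$.

### 2.1 Multi-Resource Scheduling

Job $j$ has a release time $r_j\ge0$, a weight $w_j>0$, a size $p_j>0$, and a demand $a_{jd}\ge0$ for each resource $d\in[D]$. It may also have a maximum rate $c_j\in(0,\infty]$; these constraints do not count toward $D$. The feasible rate vectors form the polytope
$$
P=\Big\{x\ge0:\ \sum_j a_{jd}x_j\le1\ \text{ for all } d,\quad x_j\le c_j\ \text{ for all } j\Big\},
$$
which we assume is bounded. A schedule with speed $\eta$ picks a rate vector in $\eta P$ at each time. Job $j$ completes at the time $C_j$ when it has received $p_j$ units of processing. It is *alive* during $[r_j,C_j)$, and its flow time is $F_j=C_j-r_j$. If $W(t)$ is the weight alive at time $t$, the algorithm's cost is
$$
\mathrm{ALG}=\sum_j w_jF_j=\int_0^\infty W(t)\,dt .
$$

Fix an optimal schedule with speed $1$. Denote its rates by $y^*(t)$, its flow times by $F_j^*$, and its cost by $\mathrm{OPT}$. The set $P$ is convex and down-closed. Hence, if the optimum processes at least $q_j$ units of each job $j$ in an interval of length $\Delta$, then $q/\Delta\in P$.

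### 2.2 Online Algorithms

An online algorithm learns a job's weight, demands and maximum rate at its release. A *clairvoyant* algorithm also learns its size, while a *non-clairvoyant* one only observes its completion. An algorithm is $\rho$-*competitive* if $\mathbb E[\mathrm{ALG}]\le\rho\cdot\mathrm{OPT}$ on every instance.

In place of the small time slots of [12], we assume that some $\delta>0$ is known such that every job takes time at least $\delta$ when run alone at speed $1$. This number only fixes the shortest time scale of our algorithms. It appears in none of our bounds.

### 2.3 Nash Welfare with Rate Limits

We need one property of Nash welfare maximization.

**Lemma 1.** *Let $J$ be a set of jobs with limits $\bar x_j\in(0,\infty]$. Let $x$ maximize $\sum_{j\in J}w_j\log x_j$ subject to $x\in P$ and $x_j\le\bar x_j$. Then for every $y\in P$,*
$$
\sum_{j\in J:\,x_j<\bar x_j}\frac{w_jy_j}{x_j}\le\sum_{j\in J}w_j .
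$$

*Proof.* Set $y_j=0$ for all jobs outside the sum on the left. Then $(1-\varepsilon)x+\varepsilon y$ is feasible for small $\varepsilon>0$. Optimality of $x$ gives $\sum_{j\in J}w_j(y_j-x_j)/x_j\le0$. ∎

## 3 Optimal Speed

Section 3.1 defines the algorithm, and Sections 3.2 and 3.3 analyze its two halves. We keep the parameters general so that Section 4 can reuse the lemmas.

### 3.1 Algorithm with Anticipated Prices

The parameters are a base $B\ge2$, an integer $m\ge2$, a fraction $\kappa\in(0,1]$, and a speed $s>0$. Let $R=B^{m-1}$, and assume $R\ge48$.

**Batches.** Class $i\in\mathbb Z$ has time scale $\theta_i=B^i$. We use the classes with $\theta_i\ge\delta/(\eta RB)$, where $\eta$ is the total speed. For each multiple $\sigma\ge0$ of $\theta_i$, *batch* $(i,\sigma)$ consists of the jobs released in $[\sigma,\sigma+\theta_i)$. Thus every job belongs to one batch of each class. The batch is

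- *posted* during $[\sigma+2\theta_i,\ \sigma+\theta_{i+m})$, and
- *active* during $[\sigma+3\theta_i,\ \sigma+\theta_{i+m})$.

We will repeatedly use the following consequence.

> (∗) While its class-$i$ batch is posted, a job's age lies strictly between $\theta_i$ and $\theta_{i+m}$.

In particular, a job is in at most $m$ posted batches at a time.

**Prices.** Each job $k$ has a payment vector $b_k^i\in\mathbb R_+^D$ in each class $i$. The *anticipated price* $\beta$ of batch $(i,\sigma)$ is the sum of $b_k^{i'}$ over all pairs $(k,i')$ such that $i'\ge i$, job $k$ is alive at time $\sigma$, and its class-$i'$ batch is posted at time $\sigma$. For a job $j$ of batch $(i,\sigma)$, define
$$
v_j^i=\sum_d a_{jd}\beta_d,\qquad
b_{jd}^i=\frac{w_j}{D}+\frac{w_j\,a_{jd}\,\beta_d}{v_j^i},\tag{1}
$$
where the last term is $0$ if $v_j^i=0$.

The *promised rate* of $j$ in class $i$ is $w_j/v_j^i\in(0,\infty]$. The second term of the payment is the cost of this rate, and the first is the evenly spread floor. We have $\|b_j^i\|_1\le2w_j$. All these quantities depend only on earlier jobs and on the data of $j$, so they are known at time $r_j$. Also, $v_j^i=0$ once $\theta_i>r_j$.

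**Service.** At time $t$, split the active batches into $2m$ *chains* according to $i\bmod m$ and the parity of $\sigma/\theta_i$. Order each chain by decreasing class, and within a class by increasing $\sigma$. A batch is *served* if the alive jobs in it and in the batches before it in its chain weigh more than $W(t)/(16m)$.

For an active batch of class $i$ with alive jobs $J$, its *Nash rates* $x(t)$ solve
$$
\text{maximize }\sum_{j\in J}w_j\log x_j\quad\text{subject to}\quad x\in P,\quad x_j\le w_j/v_j^i .\tag{2}
$$

**Offers.** An *offer* of job $j$ is a pair $(v,q)$ of a value and a budget. Let $z_j(t)$ be the amount of $j$ processed by the greedy half below. The offer is *open* while $z_j(t)\,v<q$. Let $u_j(t)$ be the largest value of an open offer of $j$, or $0$ if there is none.

> **Algorithm 1: Promise-and-Greedy.** At each time $t$:
>
> 1. *Promised half.* Run each served batch at rates $\kappa x(t)$, where $x(t)$ solves (2).
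> 2. *Greedy half.* Choose $y\in P$, supported on the alive jobs, that maximizes $\sum_j u_j(t)y_j$. Run the jobs at rates $sy$.
> 3. Spend one more unit of speed on the oldest alive job.

A job's rates from different batches and steps add up. Step 3 only ensures that $\mathrm{ALG}$ is finite.

**Theorem 2.** *For $\kappa\in(0,1]$, let $m=2$, $B=R=1536/\kappa$ and $s=96/\kappa$. Give each job $j$, at its release, the offer $(v_j^i,\ 48R^2w_j\theta_i)$ for every class $i$. Then Algorithm 1 has speed $O(1/\kappa+\kappa\log D)$ and is $O(1/\kappa^2)$-competitive. In particular, for $\kappa=1/\sqrt{\log D}$ it is $O(\log D)$-competitive with speed $O(\sqrt{\log D})$.*

One difference from Half-and-Half [11] deserves comment. An anticipated utility only grows, whereas a price falls when jobs leave. A greedy rule that trusts a short-lived price could spend all its speed on work that is about to become cheap. We therefore compute the class-$i$ price only from jobs that have survived for time $\theta_i$, and we limit the trust placed in it by a budget proportional to $\theta_i$.

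### 3.2 The Promised Half

We first bound the speed. This is where the floor and the logarithmic potential enter.

**Lemma 3.** *Suppose each served batch runs at rates $\kappa x$, where $x$ is any feasible solution of (2). Then the total rate vector lies in $2m\kappa\log(64mD)\cdot P$.*

*Proof.* A job is in at most $m$ active batches, so its rate is at most $m\kappa c_j$. Now fix a time $t$, a resource $d$ and a chain.

We claim that each batch $(i',\sigma')$ of the chain was posted at time $\sigma$ for every later batch $(i,\sigma)$ of the chain. Since both are active, $\sigma\le t<\sigma'+\theta_{i'+m}$. If $i'=i$, then $\sigma\ge\sigma'+2\theta_{i'}$ by parity. Otherwise $i'\ge i+m$, and
$$
\sigma>t-\theta_{i+m}\ge\sigma'+3\theta_{i'}-\theta_{i'}=\sigma'+2\theta_{i'} .
$$
This proves the claim. Moreover, the jobs of $(i',\sigma')$ that are alive at time $t$ were alive at time $\sigma$.

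Let $S_\ell$ be the total payment for resource $d$ by the alive jobs of the first $\ell$ batches, each in the class of its batch. By the claim, the price of $d$ for the $\ell$-th batch is at least $S_{\ell-1}$. By (∗), a job occurs at most once in the chain, so $S_\ell\le2W(t)$ for all $\ell$. If $\ell_0$ is the first served batch, the floor in (1) gives $S_{\ell_0}\ge W(t)/(16mD)$.

Consider a batch $\ell>\ell_0$. By (1) and (2), each of its jobs satisfies $a_{jd}x_j\le b_{jd}^i/S_{\ell-1}$. Also $x\in P$. Using $\min\{1,\gamma\}\le\log(1+\gamma)$ for $\gamma\ge0$, we get
$$
\sum_j a_{jd}x_j\le\min\Big\{1,\frac{S_\ell-S_{\ell-1}}{S_{\ell-1}}\Big\}\le\log\frac{S_\ell}{S_{\ell-1}} .
$$
These terms telescope to at most $\log(32mD)$, and batch $\ell_0$ contributes at most $1$. Multiplying by $\kappa$ and by the $2m$ chains proves the lemma. ∎

For the analysis, the *main class* of job $j$ is the class $i(j)$ with
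$$
R\theta_{i(j)}/2<F_j\le RB\,\theta_{i(j)}/2 .\tag{3}
$$
This class is in use because $F_j\ge\delta/\eta$. Write $(i(j),\sigma_j)$ for the job's *main batch*, and $v_j=v_j^{i(j)}$. Let $T_j$ be the total time during which $j$ is alive and its main batch is served.

**Lemma 4.** $\sum_j w_jT_j\ge\frac34\mathrm{ALG}$.

*Proof.* Let $i=i(j)$. By (3), $C_j<\sigma_j+\theta_i+\theta_{i+m}/2\le\sigma_j+\theta_{i+m}$. So the main batch is active throughout the life of $j$, except for an initial period of length at most $3\theta_i<6F_j/R\le F_j/8$. At any time $t$, the alive jobs in active but unserved batches weigh at most $2m\cdot W(t)/(16m)=W(t)/8$. ∎

The next lemma bounds the total cost of the jobs at anticipated prices. For $\lambda\ge1$, let
$$
\bar v_j(\lambda)=\max\{v_j^i:\ \lambda\theta_i\ge F_j^*\} .
$$

**Lemma 5.** $\sum_j p_j\bar v_j(\lambda)\le(2m+8\lambda)\,\mathrm{ALG}$.

*Proof.* Let $\bar\beta(t)$ be the sum of $b_k^{i'}$ over all pairs $(k,i')$ such that, at some moment in $[t-2\lambda\theta_{i'},\,t]$, job $k$ is alive and its class-$i'$ batch is posted.

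Suppose $j$ belongs to batch $(i,\sigma)$ and $\lambda\theta_i\ge F_j^*$. The optimum processes $j$ only at times $t\in[\sigma,\sigma+2\lambda\theta_i]$. At these times, every term in the price of batch $(i,\sigma)$ is a term of $\bar\beta(t)$, since it has $i'\ge i$. Hence $\bar v_j(\lambda)\le\sum_d a_{jd}\bar\beta_d(t)$ whenever $y_j^*(t)>0$, and
$$
\sum_j p_j\bar v_j(\lambda)\le\int\sum_d\bar\beta_d(t)\sum_j a_{jd}\,y_j^*(t)\,dt\le\int\|\bar\beta(t)\|_1\,dt .
$$

By (∗), the periods in which job $k$ is alive in a posted batch have total length at most $mF_k$, summed over the classes. They occur only in classes with $\theta_{i'}<F_k$, and these time scales sum to at most $2F_k$. Extending each period by $2\lambda\theta_{i'}$ therefore adds at most $4\lambda F_k$. So job $k$ contributes at most $2w_k(m+4\lambda)F_k$ to the integral. ∎

The jobs of a batch do not see each other's payments, so (2) may give them less than their promised rates. Let $T_j^-\le T_j$ be the time during which $j$ is alive, its main batch is served, and its Nash rate there is below $w_j/v_j$. During the rest of $T_j$ it receives its promise, so
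$$
\kappa\,w_j\,(T_j-T_j^-)\le p_jv_j .\tag{4}
$$
Call $j$ *early* if the optimum processes at least half of it before time $\sigma_j+3\theta_{i(j)}$.

**Lemma 6.** *If $\kappa R\ge768m$, then $\sum_{j\text{ early}}w_jT_j^-\le\mathrm{ALG}/8$.*

*Proof.* Fix a batch $(i,\sigma)$. Put $y_j=p_j/(6\theta_i)$ for the early jobs whose main batch it is, and $y_j=0$ otherwise. Then $y\in P$. By Lemma 1, whenever the batch is served, the sum of $w_jp_j/(6\theta_ix_j(t))$ over those of these jobs that are alive and below their promise is at most the alive weight of the batch.

Over the times counted in $T_j^-$ we have $\kappa\int x_j\,dt\le p_j$. Cauchy–Schwarz then gives $p_j\int dt/x_j\ge\kappa(T_j^-)^2$. Integrate over time and sum over the batches. Since a job is in at most $m$ active batches,
$$
\sum_{j\text{ early}}\frac{\kappa w_j(T_j^-)^2}{6\theta_{i(j)}}\le m\,\mathrm{ALG}.
$$
As $\theta_{i(j)}<2F_j/R$, it follows that
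$$
\sum_{j\text{ early}}\frac{w_j(T_j^-)^2}{F_j}\le\frac{12m}{\kappa R}\,\mathrm{ALG}\le\frac{\mathrm{ALG}}{64}.
$$
A second application of Cauchy–Schwarz, with $\sum_j w_jF_j=\mathrm{ALG}$, finishes the proof. ∎

### 3.3 The Greedy Half

Let $V(t)$ be the maximum in step 2 of Algorithm 1, and let $V=\int V(t)\,dt$. When the greedy half processes an amount $dz_j$ of job $j$, we say that an offer attaining $u_j(t)$ *collects* $u_j(t)\,dz_j$.

**Lemma 7.**

1. *All offers together collect $sV$. An offer $(v,q)$ collects at most $q$. The offers of job $j$ with values at most $v$ collect at most $p_jv$ in total.*
2. *Let $J$ be a set of jobs. Suppose that for each $j\in J$, the optimum processes at least $\pi_j$ units of $j$ at times when $j$ is alive in the algorithm's schedule and has an open offer of value $\nu_j$. Then $\sum_{j\in J}\pi_j\nu_j\le V$.*

*Proof.* The first part holds because the greedy half has speed $s$, an offer is used only while $z_j<q/v$, and $z_j\le p_j$. For the second part, $y^*(t)$ restricted to the alive jobs is a candidate in step 2. Thus $V(t)\ge\sum_{j\text{ alive}}u_j(t)y_j^*(t)$, and we integrate over $t$. ∎

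*Proof of Theorem 2.* By Lemma 3, the speed is at most $4\kappa\log(128D)+96/\kappa+1$.

Let $\Lambda=48R^2$. Lemma 5 gives $\sum_j p_j\bar v_j(1)\le12\,\mathrm{ALG}$. The offers of job $j$ from classes with $\theta_i\ge F_j^*$ collect at most $p_j\bar v_j(1)$. Its other offers have total budget at most $2\Lambda w_jF_j^*$. Hence
$$
sV\le12\,\mathrm{ALG}+2\Lambda\,\mathrm{OPT}.\tag{5}
$$

We bound $\sum_j w_jT_j$ over three kinds of jobs, using $F_j\le R^2\theta_{i(j)}/2$ from (3).

*Jobs with $F_j^*>\theta_{i(j)}$.* These satisfy $F_j\le R^2F_j^*/2$, and contribute at most $R^2\,\mathrm{OPT}/2$. All remaining jobs are early and have $v_j\le\bar v_j(1)$.

*Remaining jobs with $p_jv_j\ge\Lambda w_j\theta_{i(j)}$.* These satisfy $w_jF_j\le R^2p_jv_j/(2\Lambda)=p_jv_j/96$. They contribute at most $\mathrm{ALG}/8$.

*All other jobs.* The main-class offer of such a job never closes. The job is alive whenever the optimum processes it, because $F_j^*\le\theta_{i(j)}<F_j$. By Lemma 7, the sum of $p_jv_j$ over these jobs is at most $V$. By (4), Lemma 6 and (5), they contribute at most
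$$
\frac{\mathrm{ALG}}8+\frac V\kappa\le\frac{\mathrm{ALG}}8+\frac{\mathrm{ALG}}8+R^2\,\mathrm{OPT}.
$$

Lemma 4 now yields $\frac34\mathrm{ALG}\le\frac38\mathrm{ALG}+\frac32R^2\,\mathrm{OPT}$. Therefore $\mathrm{ALG}\le4R^2\,\mathrm{OPT}$. ∎

## 4 Constant Competitive Ratio

The proof above loses a factor $R^2$ in two places. It gives up on jobs that the optimum finishes after $\theta_{i(j)}$, and it uses large budgets. This section removes both losses.

First, each batch records a second price that reflects the competition among its own jobs. Second, each large offer is replaced by logarithmically many small ones with halving values, a step that echoes Greedy with Rounded Values in [11].

> **Algorithm 2: Promise-and-Greedy with Rounded Offers.** Let $B=2$. Let $m\ge15$ be the least integer such that $R=2^{m-1}\ge\sqrt{m\log D}$. Let $\kappa=768m/R\le1$ and $s=160mR$. Run Algorithm 1 with the following changes.
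>
> 1. When batch $(i,\sigma)$ becomes active, record its Nash rates $\hat x$. For each alive job $j$ in it, let $\hat v_j^i=w_j/\hat x_j$, which is at least $v_j^i$.
> 2. Run the alive jobs of a served batch at rates $\kappa(x(t)+\hat x)$.
> 3. For every class $i$ and every $k=0,\dots,2m+5$, give job $j$ the offer $(2^{-k}v_j^i,\ w_j\theta_i)$ at its release. Give it the offer $(2^{-k}\hat v_j^i,\ w_j\theta_i)$ when $\hat v_j^i$ is recorded.

**Theorem 8.** *Algorithm 2 has speed $O\big(\sqrt{\log D}\,(\log\log D)^{3/2}\big)$ and is $3$-competitive.*

Lemmas 4–7 and inequality (4) hold with the same proofs. Condition (3) now reads $R\theta_{i(j)}/2<F_j\le R\theta_{i(j)}$. In particular, each job is alive when its main batch becomes active, so $\hat v_j=\hat v_j^{i(j)}$ is defined. The recorded rate is delivered throughout $T_j$, which gives
$$
\kappa\,w_jT_j\le p_j\hat v_j .\tag{6}
$$

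Call job $j$ *delayed* if $F_j\ge F_j^*$. A crude bound on the recorded prices will be enough, since it only determines how many rounded offers we need.

**Lemma 9.** $\sum_{j\text{ delayed}}p_j\hat v_j\le12R\cdot\mathrm{ALG}$.

*Proof.* A delayed job has $F_j^*\le R\theta_{i(j)}$. By Lemma 5 with $\lambda=R$, the delayed jobs with $\hat v_j=v_j$ contribute at most $(2m+8R)\,\mathrm{ALG}\le10R\cdot\mathrm{ALG}$.

Every other delayed job was below its promise when its main batch $(i,\sigma)$ became active. The optimum finishes the delayed jobs with this main batch within $[\sigma,\sigma+2R\theta_i]$. Apply Lemma 1 to $\hat x$ with $y_j=p_j/(2R\theta_i)$ for these jobs. It bounds their contribution by $2R\theta_i$ times the weight of the batch that is alive at time $\sigma+3\theta_i$.

A job $k$ is counted in this weight only in classes with $2\theta_i<F_k$, and those time scales sum to at most $F_k$. Summing over all batches gives at most $2R\cdot\mathrm{ALG}$. ∎

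*Proof of Theorem 8.* Apply Lemma 3 to $x(t)$ and to $\hat x$ separately. The speed is at most
$$
4m\kappa\log(64mD)+160mR+1=O\Big(\frac{m^2\log D}{R}+mR\Big).
$$
This is the claimed bound, since $m=O(\log\log D)$ and $R=\Theta(\sqrt{m\log D})$.

Next we bound the value collected by the offers of job $j$.

- Offers based on $v_j^i$ with $\theta_i\ge F_j^*$ collect at most $p_j\bar v_j(1)$.
- Offers based on the other $v_j^i$ have total budget at most $(2m+6)\cdot2w_jF_j^*$.
- Offers based on $\hat v_j^i$ exist only if $2\theta_i<F_j$, so their total budget is at most $(2m+6)\,w_jF_j$.

With Lemma 5 and $m\ge15$, this gives
$$
sV\le(4m+14)\,\mathrm{ALG}+(4m+12)\,\mathrm{OPT}\le5m(\mathrm{ALG}+\mathrm{OPT}).\tag{7}
$$

Let $\Gamma=2^{2m+5}=128R^2$. We again split $\sum_j w_jT_j$ into three parts.

*Jobs that are not delayed.* They contribute at most $\mathrm{OPT}$.

*Delayed jobs with $p_j\hat v_j\ge\Gamma w_j\theta_{i(j)}$.* They satisfy $w_jF_j\le Rp_j\hat v_j/\Gamma$. By Lemma 9, they contribute at most $12R^2\,\mathrm{ALG}/\Gamma\le\mathrm{ALG}/8$.

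*All other jobs.* Fix such a job $j$. If it is early, let $v=v_j$ and $T_j^+=T_j-T_j^-$. Otherwise, let $v=\hat v_j$ and $T_j^+=T_j$. In both cases, (4) or (6) gives $p_jv\ge\kappa w_jT_j^+$.

Since $p_jv<\Gamma w_j\theta_{i(j)}$, there is a least $k\in\{0,\dots,2m+5\}$ with $2^{-k}p_jv<w_j\theta_{i(j)}$. The corresponding offer never closes once it has been given. Its value $\nu_j=2^{-k}v$ satisfies
$$
p_j\nu_j\ge\min\{p_jv,\ w_j\theta_{i(j)}/2\}\ge\frac{w_jT_j^+}{2R},
$$
where we used $\kappa\ge1/(2R)$ and $T_j^+\le R\theta_{i(j)}$.

If $j$ is early, it holds this offer from its release. Otherwise it holds the offer from time $\sigma_j+3\theta_{i(j)}$, after which the optimum processes at least half of it. Since $j$ is delayed, it is alive whenever the optimum processes it. So Lemma 7 applies with $\pi_j=p_j/2$, and the sum of $w_jT_j^+$ over these jobs is at most $4RV$. By (7), this is at most $(\mathrm{ALG}+\mathrm{OPT})/8$. By Lemma 6, the omitted times $T_j^-$ add at most $\mathrm{ALG}/8$.

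Lemma 4 now yields $\frac34\mathrm{ALG}\le\frac38\mathrm{ALG}+\frac98\mathrm{OPT}$, that is, $\mathrm{ALG}\le3\,\mathrm{OPT}$. ∎

## 5 Lower Bounds

We repeat the situation of Example 1 on $L$ time scales. Against an algorithm with speed $s$, each scale forces an extra load of order $1/s$, so $L=\Theta(s^2)$ scales overwhelm it. Each scale will only double the number of resources.

Let $s$ and $Q$ be positive integers, and put $K=4s$ and $L=48sK$. We introduce $N=LQ(K+1)$ bits $\xi_{\ell,q,k}$, for $\ell\in[L]$, $q\in[Q]$ and $0\le k\le K$. There are $M$ *main resources*, each labeled by an assignment of all the bits. There is also one *side resource* for each level $\ell\in[L]$.

**Lemma 10.** *If $M\ge48\cdot2^L(L+4)\ln(2N)$, there is a labeling with the following property. For $h\in\{L,L+2\}$, any $h$ distinct bits take any prescribed values on at least $\frac12M2^{-h}$ and at most $\frac32M2^{-h}$ main resources.*

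*Proof.* Choose the labels independently and uniformly. By the Chernoff bound, one prescription fails with probability at most $2\exp(-M/(48\cdot2^L))\le2(2N)^{-L-4}$. There are at most $2(2N)^{L+2}$ prescriptions, so the union bound applies. ∎

Fix such a labeling. The random instance is built as follows.

**Time.** A level-$0$ *period* is an interval of length $1$. A level-$\ell$ period consists of $Q$ *rounds*, each made of $K$ periods of level $\ell-1$. Its length is $\tau_\ell=(QK)^\ell$. The whole instance is one level-$L$ period, of length $\tau=\tau_L$.

**Jobs.** At the start of each round of a level-$\ell$ period, we release $K$ jobs of weight $1$ and size $\tau_{\ell-1}$, numbered $1,\dots,K$. One of them, chosen uniformly and independently of everything else, is *special*. The first subperiod of the round gets the number $0$. The other $K-1$ subperiods get the numbers of the non-special jobs, in increasing order.

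**Demands.** Each period $I$ has a set $H_I$ of main resources, and the level-$L$ period has all of them. Consider round $q$ of a level-$\ell$ period $I$. Its subperiod numbered $k$ has the set
$$
\{d\in H_I:\ \xi_{\ell,q,k}(d)=0\}.
$$
Its job numbered $k$ has demand $1$ for the side resource of level $\ell$ and for each resource in
$$
\{d\in H_I:\ \xi_{\ell,q,0}(d)=\xi_{\ell,q,k}(d)=1\}.
$$
All other demands are $0$, and there are no maximum rates.

**Lemma 11.** *Every realization has $\mathrm{OPT}\le LK\tau$. Every online algorithm with speed $s$, even if randomized and clairvoyant, has $\mathbb E[\mathrm{ALG}]\ge Q\tau/8$.*

*Proof.* Offline, run the special job of each round in subperiod $0$, and each other job in the subperiod with its number. The main resources of a running job lie in the set of its period and avoid the set of the current subperiod. The latter set contains the main resources of all running jobs of lower levels. So this schedule is feasible. Every job finishes within its round, so at most $LK$ jobs are alive at any time.

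Now fix an online algorithm. We bound how much of each special job it processes before the end of the level-$\ell$ period containing that job's round.

During subperiod $0$ of a level-$\ell$ round, the side resource allows at most $s\tau_{\ell-1}$ units of processing on the round's $K$ jobs. The input up to the end of this subperiod is independent of which job is special. Hence the special job receives at most $s\tau_{\ell-1}/K=\tau_{\ell-1}/4$ units in expectation.

Call a special job *overdue* from the end of that subperiod until the end of its level-$\ell$ period. At time $t$, let $H$ be the set of the current level-$0$ period. It is defined by setting $L$ bits to $0$, one in each level, so $|H|\le\frac32M2^{-L}$.

Consider an overdue job with number $k$ from round $q$ of level $\ell$. It demands the resources of $H$ on which $\xi_{\ell,q,0}=\xi_{\ell,q,k}=1$. Neither of these bits is among those defining $H$, because the current subperiod of level $\ell-1$ either lies in a later round or has a number other than $0$ and $k$. By Lemma 10, the job demands at least $\frac12M2^{-L-2}\ge|H|/12$ resources of $H$. Summing the packing constraints over $H$ shows that the overdue jobs have total rate at most $12s$.

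The special jobs of each level have total size $\tau/K$. Over all levels, the expected amount of them that is processed before their periods end is at most
$$
\frac{L\tau}{4K}+12s\tau=\frac{L\tau}{2K}.
$$
So there is a level $\ell$ at which, in expectation, at least half of this size remains when the periods end.

For a level-$\ell$ period $I$, let $n_I$ be the number of its $Q$ special jobs that are unfinished at its end. The average of $\mathbb E[n_I]$ over the $\tau/\tau_\ell$ periods is at least $Q/2$. These $n_I$ jobs come from distinct rounds, so their flow times sum to at least
$$
(1+\dots+n_I)\frac{\tau_\ell}{Q}\ge\frac{n_I^2\,\tau_\ell}{2Q}.
$$
By convexity,
$$
\mathbb E[\mathrm{ALG}]\ge\frac{\tau}{\tau_\ell}\cdot\frac{Q^2}{4}\cdot\frac{\tau_\ell}{2Q}=\frac{Q\tau}{8}.\qquad∎
$$

**Theorem 12.** *For all sufficiently large $D$, every online algorithm for $D$ resources with speed at most $\frac1{30}\sqrt{\log D}$ has competitive ratio at least $2^{\sqrt D}$. This holds for randomized clairvoyant algorithms, unit weights, and demands in $\{0,1\}$.*

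*Proof.* Take $s=\lceil\frac1{30}\sqrt{\log D}\,\rceil$. For large $D$ we have $L=192s^2\le\frac14\log D$. Let $Q=8LK\cdot2^{\lceil\sqrt D\rceil}$, so that $\ln(2N)=O(\sqrt D)$. Lemma 10 then requires only $O(D^{3/4}\log D)$ main resources, and we may take $M=D-L$.

By Lemma 11, there is a realization on which the algorithm's expected cost is at least $Q\tau/8$, while $\mathrm{OPT}\le LK\tau$. The ratio is at least $Q/(8LK)\ge2^{\sqrt D}$. ∎

## 6 Conclusion

Anticipated prices, built from the jobs already seen, let a non-clairvoyant scheduler handle $D$ resources with speed $O(\sqrt{\log D})$. No online algorithm has a polynomial ratio with asymptotically less speed. We have not determined whether a constant ratio is possible at exactly this speed, since Theorem 8 leaves a factor $(\log\log D)^{3/2}$. It would also be interesting to know whether the square root persists when jobs can substitute one resource for another.
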